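\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{Edge-regular graphs with regular cliques from rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greaves and Koolen proved that infinitely many edge-regular graphs have a regular clique without being strongly regular.
We give a short, self-contained proof by colouring the directions of an affine plane with three colours.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple.
A $k$-regular graph with $N$ vertices and at least one edge is \textbf{edge-regular} with \textbf{parameters} $(N,k,\lambda)$ if each of its edges lies in exactly $\lambda$ triangles.
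It is \textbf{strongly regular} if, in addition, the number of common neighbours of two distinct non-adjacent vertices is constant.
For $e>0$, a clique is \textbf{$e$-regular}, or just \textbf{regular}, if it contains exactly $e$ neighbours of each vertex outside it.
A \textbf{spread} is a partition of the vertex set into cliques.

Our subject is a problem raised by Neumaier in 1981.

\medskip
\textbf{Question~\cite[Page 248]{Neu}:}
Does a regular clique force an edge-regular graph to be strongly regular?
\medskip

Greaves and Koolen~\cite{GK18} showed that there are infinitely many counterexamples.
Moreover, theirs are Cayley graphs of abelian groups and have spreads of $1$-regular cliques.
We prove their theorem, with these additional properties, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $q=2^d$ where $d\geqslant 3$ is odd, and set $m=(q+1)/3$ and $s=2m^2+2$.
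Then some Cayley graph of an abelian group is edge-regular with parameters $(sq^2,\,s-2+q^2,\,s-2)$, has a spread of $1$-regular cliques of order $s$, and is not strongly regular.
\end{theorem}

The proof in \cite{GK18} rests on cyclotomic numbers, a criterion for their parity, and the eigenvalues of strongly regular graphs.
Later proofs use switching in affine polar graphs~\cite{EGP}, Jacobi sums~\cite{ACDKZ}, finite rings~\cite{ACDKV}, or an association scheme built from Hadamard matrices and Latin squares~\cite{GT}.
The shortest that we know of start from an antipodal distance-regular graph~\cite{GK19} or a relative difference set~\cite[Section 4.1]{EGRZ}, and they quote from the literature that infinitely many suitable such objects exist.
Our starting object is an arbitrary division of $q+1$ directions into three equal parts.
It has one property to be checked, and the check is that two non-parallel lines meet in one point.
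The only fact that we import is the existence of the field $\mathbb F_q$.

The passage from a colouring to a graph is not new.
The graph of Section~\ref{sec:construction} is that of \cite{GK18}, with the cubic cyclotomic classes replaced by an arbitrary colouring.
Our lemmas about it, which we prove directly, are instances of the arguments in \cite{GK19} as generalised by Evans et al.~\cite[Section 3]{EGKM}.
Merging the parallel classes of an affine plane is also a classical idea, being the standard source of amorphic association schemes (see \cite{vDM}).
Our contribution is to put the two together, which removes the number theory from \cite{GK18}.

Section~\ref{sec:construction} defines the graph and finds its regular cliques.
Section~\ref{sec:edge} deals with edge-regularity, and Section~\ref{sec:notSRG} rules out strong regularity and finishes the proof.
Section~\ref{sec:conclusion}, which is not needed for Theorem~\ref{thm:main}, compares our graphs with earlier ones and recovers the infinite families of \cite{GK18} themselves.

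\section{A Cayley graph from a colouring}
\label{sec:construction}

We call the three non-zero elements of $K=\mathbb Z_2^2$ \textbf{colours}.
Two equal colours add up to $0$, and two different colours add up to the third.
Let $V$ be an abelian group of finite order $n\geqslant 2$, whose elements we call \textbf{points}.
A \textbf{colouring} is a map $\pi : V\setminus\{0\}\to K\setminus\{0\}$ such that $\pi(-x)=\pi(x)$ for all $x\ne 0$.
It gives each pair $\{x,y\}$ of distinct points the colour $\pi(x-y)$.

Let $l$ be a positive integer and regard $K$ as a subgroup of $H=\mathbb Z_l\oplus K$.
Define $\Gamma(l,\pi)$ to be the graph on $H\oplus V$ in which distinct vertices $(g,x)$ and $(h,y)$ are adjacent when
\[
	x=y, \qquad\text{or}\qquad x\ne y \ \text{ and } \ h-g=\pi(x-y).
\]
This relation is symmetric because colours have order $2$.
It is invariant under translations, so $\Gamma(l,\pi)$ is a Cayley graph of $H\oplus V$.
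For each point $x$, put $\mathcal C_x=\{(g,x) : g\in H\}$.

\begin{lemma}\label{lem:spread}
The sets $\mathcal C_x$ form a spread of $1$-regular cliques of order $4l$ in $\Gamma(l,\pi)$.
In particular, each vertex has valency $4l-2+n$.
\end{lemma}
\begin{proof}
By definition, these sets are cliques and they partition the vertices.
For $y\ne x$, the only neighbour of $(g,x)$ in $\mathcal C_y$ is $(g+\pi(x-y),y)$.
\end{proof}

For distinct points $x$ and $y$ and for $t\in H$, let $\nu_{x,y}(t)$ be the number of points $z\notin\{x,y\}$ such that
\[
	\pi(x-z)+\pi(z-y)=t.
\]

\begin{lemma}\label{lem:common}
Let $x\ne y$.
The vertices $u=(g,x)$ and $v=(h,y)$ have $\nu_{x,y}(h-g)$ common neighbours if they are adjacent, and $\nu_{x,y}(h-g)+2$ otherwise.
\end{lemma}
\begin{proof}
For $z\notin\{x,y\}$, the neighbour $(g+\pi(x-z),z)$ of $u$ in $\mathcal C_z$ is adjacent to $v$ exactly when $\pi(x-z)+\pi(z-y)=h-g$.
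The neighbour of $u$ in $\mathcal C_y$ is adjacent to $v$ unless it equals $v$.
Likewise, the neighbour of $v$ in $\mathcal C_x$ is adjacent to $u$ unless it equals $u$.
\end{proof}

\section{A sufficient condition for edge-regularity}
\label{sec:edge}

Three points form a \textbf{rainbow triangle} if their three pairs have three different colours.

\begin{lemma}\label{lem:edge}
Suppose that each pair of distinct points lies in exactly $4l-2$ rainbow triangles.
Then $\Gamma(l,\pi)$ is edge-regular with parameters $(4ln,\,4l-2+n,\,4l-2)$.
\end{lemma}
\begin{proof}
Since $\mathcal C_x$ is $1$-regular, the common neighbours of two of its vertices are just its other $4l-2$ vertices.
Every other edge joins vertices $(g,x)$ and $(h,y)$ with $h-g=\pi(x-y)$.
The equation $\pi(x-z)+\pi(z-y)=\pi(x-y)$ says that $\{x,y,z\}$ is rainbow, so by Lemma~\ref{lem:common} such an edge also lies in $4l-2$ triangles.
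\end{proof}

We now produce colourings of this kind.
Let $q$ be a prime power with $q+1=3m$ for an integer $m$, and let $V$ be the affine plane $\mathbb F_q^2$.
Its lines fall into $q+1$ directions.
Give each colour to $m$ directions, in any way whatever, and let $\pi(x)$ be the colour of the direction of the vector $x$.
We call $\pi$ a \textbf{direction colouring}.
Thus each point is on $m$ lines of each colour, and a pair of points has the colour of the line that joins them.

\begin{proposition}\label{pro:plane}
In a direction colouring, each pair of distinct points $x$ and $y$ lies in exactly $2m^2$ rainbow triangles.
\end{proposition}
\begin{proof}
Choose a line through $x$ whose colour is not that of $\{x,y\}$, and then a line through $y$ of the remaining colour.
There are $2m\cdot m$ ways to do so.
Having different colours, the two lines are not parallel, and so they meet in one point $z$.
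Neither line contains both $x$ and $y$, so $z\notin\{x,y\}$ and $\{x,y,z\}$ is rainbow.
Each rainbow triangle $\{x,y,z\}$ arises exactly once, from its two sides through $z$.
\end{proof}

\section{On not being strongly regular}
\label{sec:notSRG}

It remains to find two non-adjacent pairs that have different numbers of common neighbours.

\begin{lemma}\label{lem:notSRG}
Suppose that $l\geqslant 2$ and $n\geqslant 5$.
Then $\Gamma(l,\pi)$ is not strongly regular.
\end{lemma}
\begin{proof}
A point $z$ lies in at least four pairs, so two of them, say $\{x,z\}$ and $\{y,z\}$, have the same colour.
Hence $\nu_{x,y}(0)>0$.
Since $l\geqslant 2$, we can take $h\in H\setminus K$, and then $\nu_{x,y}(h)=0$.
Neither $0$ nor $h$ is a colour, so $(0,x)$ is adjacent to neither $(0,y)$ nor $(h,y)$.
By Lemma~\ref{lem:common}, it has more than two common neighbours with the former and exactly two with the latter.
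\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $d$ is odd, $3$ divides the odd number $2^d+1$.
Hence $m$ is an odd integer with $m\geqslant 3$, and $l=(m^2+1)/2$ is an integer with $l\geqslant 5$ and $4l=s$.
Let $\pi$ be a direction colouring of $\mathbb F_q^2$.
By Proposition~\ref{pro:plane}, each pair of distinct points lies in $2m^2=4l-2$ rainbow triangles.
Lemmas~\ref{lem:spread}, \ref{lem:edge}, and~\ref{lem:notSRG}, with $n=q^2$, show that $\Gamma(l,\pi)$ has all the stated properties.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Different values of $d$ give graphs of different orders, so Theorem~\ref{thm:main} supplies infinitely many counterexamples for Neumaier's question.

\begin{example}
Take $q=8$ and divide the nine directions into three triples.
Then $\Gamma(5,\pi)$ is edge-regular with parameters $(1280,82,18)$ and has a spread of $1$-regular cliques of order $20$.
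Two of its non-adjacent vertices have $2$, $14$, or $22$ common neighbours.
\end{example}

\begin{remark}
In general, counting as in Proposition~\ref{pro:plane} gives $\nu_{x,y}(t)=2m(m-1)$ for both colours $t\ne\pi(x-y)$, which leaves $\nu_{x,y}(0)=(3m+1)(m-1)$.
So in our graphs the number of common neighbours of non-adjacent vertices takes three values.
In the graphs of \cite{GK19} and \cite[Section 4.1]{EGRZ} it takes at most two, and hence ours are not among them.

On the other hand, if we identify $\mathbb F_q^2$ with $\mathbb F_{q^2}$ and $K$ with $\mathbb F_4$, then the norm $x\mapsto x^{(q^2-1)/3}$ is one particular direction colouring.
This is a case of uniform cyclotomy~\cite{BMW}, and the resulting graph falls under the ring construction of Abiad et al.~\cite{ACDKV}, who study norm maps.
\end{remark}

Our lemmas also yield the infinite families of \cite{GK18}.
Let $r\equiv 1\pmod 6$ be a prime power, let $V=\mathbb F_r$, and identify $K$ with the additive group of $\mathbb F_4=\{0,1,\omega,\omega^2\}$.
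Let $\chi$ be a homomorphism from the multiplicative group of $\mathbb F_r$ onto that of $\mathbb F_4$.
Its kernel consists of the non-zero cubes, which include $-1$, so $\chi$ is a colouring.
For $i,j\in\{0,1,2\}$, put
\[
	Z_{ij}=\{z\in\mathbb F_r\setminus\{0,1\} : \chi(z)=\omega^i,\ \chi(1-z)=\omega^j\}.
\]
Then $c=|Z_{12}|$ is the cyclotomic number denoted by $c^3_r(1,2)$ in \cite{GK18}, and $\Gamma(l,\chi)$ is the Cayley graph of $\mathbb Z_l\oplus\mathbb Z_2^2\oplus\mathbb F_r$ studied there.
This description by a homomorphism appears in \cite{ACDKV}.
The parity criterion below is classical~\cite{Storer}, and we include its proof.

\begin{proposition}\label{pro:cubic}
The number $c$ is odd if and only if $2$ is not a cube in $\mathbb F_r$.
In that case, with $l=(c+1)/2$, the graph $\Gamma(l,\chi)$ is edge-regular with parameters $(4lr,\,4l-2+r,\,4l-2)$, has a spread of $1$-regular cliques, and is not strongly regular.
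\end{proposition}
\begin{proof}
The involution $z\mapsto 1-z$ exchanges $Z_{ij}$ with $Z_{ji}$ and fixes only $1/2$.
Hence $|Z_{ii}|$ is odd exactly when $\chi(1/2)=\omega^i$.
Since $\chi(1-1/z)=\chi(1-z)/\chi(z)$, the involution $z\mapsto 1/z$ exchanges $Z_{10}$ with $Z_{22}$.
Therefore
\[
	|Z_{22}|+|Z_{11}|+c=|Z_{10}|+|Z_{11}|+|Z_{12}|=(r-1)/3,
\]
which is even.
Thus $c$ is odd if and only if $\chi(1/2)\ne 1$, proving the first claim.

The pair $\{0,1\}$ lies in $|Z_{12}|+|Z_{21}|=2c=4l-2$ rainbow triangles.
So does every pair, because the maps $z\mapsto\alpha z+\beta$ with $\alpha\ne 0$ permute the colours and act transitively on pairs.
Lemmas~\ref{lem:spread} and~\ref{lem:edge} now apply.
Finally, $\nu_{0,1}(0)=|Z_{00}|+|Z_{11}|+|Z_{22}|$ is odd, whereas $\nu_{0,1}(\omega)=|Z_{02}|+|Z_{20}|$ is even.
Neither $0$ nor $\omega$ is the colour of $\{0,1\}$, so by Lemma~\ref{lem:common} the graph is not strongly regular.
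\end{proof}

Let $p\equiv 1\pmod 3$ be a prime modulo which $2$ is not a cube, such as $p=7$.
Then $X^3-2$ is irreducible over $\mathbb F_p$, so it has a root in $\mathbb F_{p^a}$ only if $3$ divides $a$.
Proposition~\ref{pro:cubic} therefore gives a graph for each $r=p^a$ with $a\not\equiv 0\pmod 3$, and these are the families of \cite[Section 5]{GK18}.

A field $\mathbb F_r$ has only one partition into cubic classes, whereas the plane $\mathbb F_q^2$ has $(3m)!/(m!)^3$ direction colourings.
We end by asking how much of this freedom survives in the graphs.

\medskip
\textbf{Question A.}
For $q$ as in Theorem~\ref{thm:main}, how many pairwise non-isomorphic graphs $\Gamma((m^2+1)/2,\pi)$ arise from direction colourings $\pi$ of $\mathbb F_q^2$?

\end{document}
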